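\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,tikz}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Meyers exponent via horizontal slices]{Meyers exponent and the first-order approach: a short proof via horizontal slices}
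\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J25, 47F10. Secondary: 35B65.}
\keywords{Meyers exponent, perturbed Dirac operator, bisectoriality, Hodge projector, $t$-independent coefficients}

\begin{document}

\begin{abstract}
Consider a divergence-form elliptic operator in $\R^{1+n}$ whose complex coefficients do not depend on the transversal variable. Auscher, B\"ohnlein and Egert showed that the best exponent in Meyers' reverse H\"older estimate is also the upper endpoint of the range of $p$ for which the associated Dirac operator $DB$ is bisectorial in $\L^p(\R^n)$. We give a short proof that covers all $n \geq 1$ at once. Operator-valued Fourier multipliers, off-diagonal bounds and square functions are replaced by Caccioppoli's inequality and a Sobolev bootstrap on horizontal slices. The proof also shows that both exponents are determined by the tangential block of the coefficients.
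\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 1$, denote points of $\R^{1+n}$ by $(t,x)$, and let
\[
\cL U \coloneqq -\Div_{t,x}(A \nabla_{t,x} U), \qquad A = A(x) = \begin{bmatrix} a & b \\ c & d \end{bmatrix},
\]
where $A$ is a bounded, measurable, strongly elliptic complex matrix and $d$ is its $n \times n$ tangential block. Two critical exponents are attached to $\cL$. Precise definitions are given in Section~\ref{sec:operators}.

The first one measures interior regularity. By a theorem of Meyers~\cite{Meyers}, there are $p>2$ and $C$ such that
\begin{equation}\label{eq:RH}
\bigg(\fint_{\cQ} |\nabla_{t,x} U|^p \,\d(t,x)\bigg)^{\frac1p} \leq C \bigg(\fint_{2\cQ} |\nabla_{t,x} U|^2 \,\d(t,x)\bigg)^{\frac12}
\end{equation}
whenever $\cQ \subseteq \R^{1+n}$ is a cube and $\cL U = 0$ in $2\cQ$. The supremum of these $p$ is the \textbf{Meyers exponent} $m_+(\cL)$.

The second one comes from boundary value problems. Auscher, Axelsson and McIntosh~\cite{AAM} recast $\cL U = 0$ as an evolution equation $\partial_t F + DBF = 0$ for the conormal gradient of $U$, where $DB$ is a first-order operator on $\R^n$. Auscher and Stahlhut~\cite{AS} built the corresponding $\L^p$-theory. It extends up to the exponent $p_+(DB)$ at which $DB$ ceases to be bisectorial in $\L^p$.

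Auscher, B\"ohnlein and Egert~\cite[Thm.~1.1]{ABE} discovered that $m_+(\cL) = p_+(DB)$. Most of their work goes into the inequality $p_+(DB) \leq m_+(\cL)$. They take the Fourier transform in $t$ and apply Weis' operator-valued multiplier theorem to high powers of the resolvent of $\cL$. Its hypotheses are checked by means of $\L^p-\L^q$ off-diagonal bounds and square function estimates, and the case $n=1$ is treated separately. We know of no other proof.

We give a short one, which passes through a third exponent. Let $L_0 \coloneqq -\Div_x(d\nabla_x \,\cdot\,)$ be the tangential part of $\cL$, and let $h_+(L_0)$ be the supremum of all $p \geq 2$ for which the Hodge projector $\nabla_x L_0^{-1}\Div_x$ is $\L^p$-bounded.

\begin{theorem}\label{thm:main}
For every $n \geq 1$ we have $m_+(\cL) = p_+(DB) = h_+(L_0)$.
\end{theorem}

\subsection{Ideas behind the proof of Theorem~\ref{thm:main}}

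We prove the three inequalities
\[
m_+(\cL) \leq p_+(DB) \leq h_+(L_0) \leq m_+(\cL).
\]

The \textbf{first inequality} is separation of variables. Away from the support of $f$, the function $(\i\tau + DB)^{-1}f$ is the conormal gradient at $t=0$ of a solution of the form $\e^{\i\tau t}u(x)$. It therefore inherits \eqref{eq:RH}, and Shen's extrapolation theorem turns this into an $\L^q$-bound for $2<q<p$.

The \textbf{second inequality} is obtained by letting $\tau \to 0$.

The \textbf{third inequality} takes the place of the multiplier argument. We freeze $t$ and read $\cL U = 0$ as an equation in the $x$-variable:
\[
L_0 U = \Div_x(c\,\partial_t U) + b\,\nabla_x \partial_t U + a\,\partial_t^2 U.
\]
Each term on the right carries at most one $x$-derivative. The $t$-derivatives cost nothing, because $\partial_t^k U$ is again a solution. Thus, if all $\partial_t^k U(t,\cdot)$ are locally in $\W^{1,q}$, then the bound for the Hodge projector improves all of them by a Sobolev exponent. Finitely many such steps reach any $p < h_+(L_0)$.

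\subsection{Relation to earlier work}

Separated solutions and Shen's theorem~\cite{Shen} serve the same purpose in \cite[Prop.~7.3 and 8.1]{ABE}; we only shorten that argument by applying them to $DB$ itself. Adding a variable to prove resolvent bounds goes back to Agmon~\cite{Agmon}. The cut-off argument in Lemma~\ref{lem:gain} is of the kind used in \cite{Shen} and \cite[Prop.~7.3]{ABE}.

Freezing $t$ is a known device for $t$-independent equations. Alfonseca, Auscher, Axelsson, Hofmann and Kim~\cite{AAAHK} use it for $\L^2$-estimates on slices and for H\"older continuity when $n=2$. For $n=1$, differentiation in $t$ leads to bounded gradients, see \cite[App.~B]{AT} and \cite[Sec.~11]{ABE}. De Giorgi conditions on the tangential part alone appear in \cite{AS}.

The link between bisectoriality and Hodge-type decompositions is also known, see \cite{AS, FMP} and, for $b=0$ and $c=0$, \cite[Prop.~15.1]{AE}. We therefore claim no novelty for the identity $p_+(DB) = h_+(L_0)$ as such. Our contribution is the observation that slices lead from $L_0$ directly back to \eqref{eq:RH} with no loss in the exponent.

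\subsection{Structure of the paper and by-products}

Sections~\ref{sec:notation} and \ref{sec:operators} fix the setting, and Sections~\ref{sec:first}--\ref{sec:third} prove one inequality each, see Figure~\ref{fig:roadmap}. Apart from textbook facts, they use only the bisectoriality of $DB$ in $\L^2$ and Shen's theorem. No result of \cite{ABE} is assumed. Along the way we find that \eqref{eq:RH} holds on every horizontal slice (Proposition~\ref{prop:third}). In Section~\ref{sec:general} we conclude the proof and then recover the description of the whole interval of bisectoriality from \cite[Thm.~10.2]{ABE}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small, align=center}]
\node[draw] (M) at (0,2.3) {Meyers' estimate\\ for $\cL$ in $\R^{1+n}$};
\node[draw] (R) at (8,2.3) {Resolvent bounds\\ for $DB$ in $\R^n$};
\node[draw] (H) at (4,0) {Hodge projector\\ of $L_0$ in $\R^n$};
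\draw[->, thick] (M) -- (R) node[midway, above] {$\e^{\i\tau t}u(x)$, Prop.~\ref{prop:first}};
\draw[->, thick] (R) -- (H) node[midway, below right] {$\tau \to 0$, Prop.~\ref{prop:second}};
\draw[->, thick] (H) -- (M) node[midway, below left] {slices, Prop.~\ref{prop:third}};
\end{tikzpicture}
\caption{The three steps in the proof of Theorem~\ref{thm:main}.}
\label{fig:roadmap}
\end{figure}

\section{Notation}\label{sec:notation}

\begin{itemize}
\item Cubes are open with sides parallel to the axes, and $\rho Q$ is the concentric dilate of $Q$ by the factor $\rho$.
\item Vectors in $\C^{1+n}$ are written as $V = [V_\perp, V_\parallel]^\top$ with $V_\perp \in \C$ and $V_\parallel \in \C^n$. The dot product is bilinear.
\item The H\"older conjugate of $p$ is $p'$, and $\R^* \coloneqq \R \setminus\{0\}$.
\item Function spaces are over $\R^n$ unless a domain is indicated. The space $\dot{\W}^{1,2}$ consists of all $v \in \L^2_{\loc}$ with $\nabla_x v \in \L^2$, modulo constants. It contains $\Cc$ as a dense subspace.
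\item A family of bounded operators on $\L^2$ is \textbf{$\L^p$-bounded} if there is $C$ such that $\|Tf\|_p \leq C\|f\|_p$ for all its members $T$ and all $f \in \L^2 \cap \L^p$.
\end{itemize}

\section{The operators and their critical exponents}\label{sec:operators}

\begin{assumption}[Ellipticity]
The matrix $A$ belongs to $\L^\infty(\R^n;\C^{(1+n)\times(1+n)})$, and for some $\lambda>0$ we have $\re (A(x)\xi \cdot \overline{\xi}) \geq \lambda|\xi|^2$ for all $\xi \in \C^{1+n}$ and almost all $x$.
\end{assumption}

In particular, $a$ and $d$ are elliptic and hence invertible in $\L^\infty$. A \textbf{solution} in an open set $\Omega \subseteq \R^{1+n}$ is a function $U \in \W^{1,2}_{\loc}(\Omega)$ with $\cL U = 0$ in the sense of distributions.

\begin{definition}
The exponent $m_+(\cL)$ is the supremum of all $p \in [2,\infty)$ for which there is $C$ such that \eqref{eq:RH} holds for all cubes $\cQ$ and all solutions $U$ in $2\cQ$.
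\end{definition}

For $G \in \L^2$, the Lax--Milgram lemma provides a unique $v \in \dot{\W}^{1,2}$ with
\begin{equation}\label{eq:hodge}
\Div_x(d\nabla_x v + G) = 0.
\end{equation}
The \textbf{Hodge projector} $\nabla_x L_0^{-1}\Div_x \colon G \mapsto \nabla_x v$ is bounded on $\L^2$.

\begin{definition}
The exponent $h_+(L_0)$ is the supremum of all $p \in [2,\infty)$ for which the Hodge projector is $\L^p$-bounded.
\end{definition}

By the Riesz--Thorin theorem, it is then $\L^p$-bounded for every $p \in [2,h_+(L_0))$.

The first-order operator $DB$ is built from
\[
D \coloneqq \begin{bmatrix} 0 & \Div_x \\ -\nabla_x & 0\end{bmatrix}, \qquad
\overline{A} \coloneqq \begin{bmatrix} a & b \\ 0 & 1\end{bmatrix}, \qquad
\underline{A} \coloneqq \begin{bmatrix} 1 & 0 \\ c & d\end{bmatrix}, \qquad
B \coloneqq \underline{A}\,\overline{A}^{-1}.
\]
The last three matrices are invertible in $\L^\infty$. We have $\overline{A}V = [(AV)_\perp, V_\parallel]^\top$ and $B\overline{A}V = [V_\perp, (AV)_\parallel]^\top$. Hence, for $V \in \L^2$ and $\tau \in \R$,
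\begin{equation}\label{eq:algebra}
(\i\tau + DB)\overline{A}V = \begin{bmatrix} \i\tau (AV)_\perp + \Div_x (AV)_\parallel \\ \i\tau V_\parallel - \nabla_x V_\perp \end{bmatrix}
\end{equation}
in the sense of distributions.

For $1<p<\infty$, let $(DB)_p$ be the operator $DB$ with domain $\{H \in \L^p : DBH \in \L^p\}$. It is \textbf{bisectorial} if $\i\tau + (DB)_p$ is bijective for all $\tau \in \R^*$ and the operators $\i\tau(\i\tau + (DB)_p)^{-1}$ are uniformly bounded on $\L^p$. By a Neumann series, this is equivalent to the usual definition with resolvent bounds outside a bisector. The operator $(DB)_2$ is bisectorial \cite[Prop.~2.5]{AKM}. We set
\[
R_\tau \coloneqq \i\tau\big(\i\tau + (DB)_2\big)^{-1}, \qquad M \coloneqq \sup_{\tau \in \R^*} \|R_\tau\|_{\L^2 \to \L^2} < \infty.
\]

\begin{definition}[{\cite[Sec.~3.2]{AS}}]
Let $I(DB)$ be the largest open interval containing $2$ on which $(DB)_p$ is bisectorial. Its upper endpoint is $p_+(DB)$.
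\end{definition}

Bisectoriality in $\L^p$ can be tested on the $\L^2$-resolvents. This is proved in \cite[Lem.~6.7]{ABE} with Shneiberg's stability theorem. For $p \geq 2$, the familiar trick of an exponential weight is enough.

\begin{lemma}\label{lem:consistency}
Let $2 \leq p<\infty$. Then $(DB)_p$ is bisectorial if and only if $(R_\tau)_{\tau\in\R^*}$ is $\L^p$-bounded.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\i\tau + DB$ is injective on $\L^2 + \L^p$ for $\tau \in \R^*$.} Let $H \in \L^2+\L^p$ satisfy $(\i\tau + DB)H = 0$. For $\varepsilon>0$, put $\omega(x) \coloneqq \exp(-\varepsilon\sqrt{1+|x|^2})$. Then $|\nabla_x\omega| \leq \varepsilon\omega$, and $\omega H \in \L^2$ by H\"older's inequality. The product rule gives
\[
(\i\tau + DB)(\omega H) = \begin{bmatrix} (BH)_\parallel \cdot \nabla_x\omega \\ -(BH)_\perp \nabla_x \omega\end{bmatrix},
\]
and the right-hand side is pointwise bounded by $\varepsilon\|B\|_\infty|\omega H|$. Thus $\omega H$ lies in the domain of $(DB)_2$ and $|\tau|\|\omega H\|_2 \leq \varepsilon M\|B\|_\infty\|\omega H\|_2$. For small $\varepsilon$ this forces $H=0$.

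\textbf{Step 2: The equivalence.} Suppose that $(DB)_p$ is bisectorial and let $f \in \L^2\cap\L^p$. By Step~1 we have $R_\tau f = \i\tau(\i\tau + (DB)_p)^{-1}f$, so $(R_\tau)_{\tau \in \R^*}$ is $\L^p$-bounded.

Conversely, if this family is $\L^p$-bounded, extend each $R_\tau$ to $\L^p$ by density. The distributional identity $(\i\tau + DB)R_\tau f = \i\tau f$ persists for $f \in \L^p$. Hence $\i\tau + (DB)_p$ is surjective. It is injective by Step~1, and its inverse $(\i\tau)^{-1}R_\tau$ has the required bound.
\end{proof}

\section{From Meyers' estimate to the resolvents of $DB$}\label{sec:first}

We use the following special case of Shen's extrapolation theorem.

\begin{theorem}[{\cite[Thm.~3.1]{Shen}, \cite[Thm.~4.1]{Tolksdorf}}]\label{thm:shen}
Let $2<q<p<\infty$ and let $T$ be a linear operator on $\L^2(\R^n;\C^m)$ of norm at most $K$. Suppose that
\[
\bigg(\fint_Q |Tf|^p\,\d x\bigg)^{\frac1p} \leq K \bigg(\fint_{2Q}|Tf|^2\,\d x\bigg)^{\frac12}
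\]
for all cubes $Q \subseteq \R^n$ and all $f \in \L^2$ that vanish on $2Q$. Then $T$ is $\L^q$-bounded, with a bound that depends only on $n,m,p,q,K$.
\end{theorem}

The references average over balls $\Delta$ and $\alpha_1\Delta$ and let $f$ vanish on $\alpha_2\Delta$, where $\alpha_2>\alpha_1>1$. Our hypothesis implies theirs with $\alpha_1 = 2\sqrt{n}$ and $\alpha_2 = 3\sqrt{n}$.

\begin{proposition}\label{prop:first}
We have $m_+(\cL) \leq p_+(DB)$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:RH} holds for some $p>2$. Let $\tau \in \R^*$, let $Q \subseteq \R^n$ be a cube, and let $f \in \L^2$ vanish on $2Q$. Write $R_\tau f = \overline{A}V$. Then $(\i\tau + DB)\overline{A}V = \i\tau f$, so both components of \eqref{eq:algebra} vanish in $2Q$. Put
\[
U(t,x) \coloneqq (\i\tau)^{-1}\e^{\i\tau t}\,V_\perp(x) \qquad (t \in \R,\ x \in 2Q).
\]
The second component tells us that $\nabla_{t,x}U = \e^{\i\tau t}V$, and the first one then says that $U$ is a solution in $\R \times 2Q$. Now $|\nabla_{t,x}U| = |V|$ does not depend on $t$ and is pointwise comparable to $|R_\tau f|$. Therefore \eqref{eq:RH}, applied to a cube with base $Q$, gives
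\[
\bigg(\fint_Q |R_\tau f|^p\,\d x\bigg)^{\frac1p} \lesssim \bigg(\fint_{2Q}|R_\tau f|^2\,\d x\bigg)^{\frac12}
\]
uniformly in $\tau$, $Q$ and $f$. By Theorem~\ref{thm:shen}, the family $(R_\tau)_{\tau\in\R^*}$ is $\L^q$-bounded for every $q \in (2,p)$. Lemma~\ref{lem:consistency} yields $p \leq p_+(DB)$.
\end{proof}

\section{From the resolvents of $DB$ to the Hodge projector}\label{sec:second}

As for any bisectorial operator, $R_\tau$ fixes the null space of $(DB)_2$ and tends to zero on the closure of its range as $\tau \to 0$. This lets us read off the Hodge projector.

\begin{proposition}\label{prop:second}
We have $p_+(DB) \leq h_+(L_0)$.
\end{proposition}

\begin{proof}
Let $2 \leq p<p_+(DB)$ and $G \in \L^2\cap\L^p$, and let $v \in \dot{\W}^{1,2}$ solve \eqref{eq:hodge}. Put $w \coloneqq \nabla_x v + d^{-1}G$ and
\[
H \coloneqq \overline{A}\begin{bmatrix} 0 \\ w\end{bmatrix} = \begin{bmatrix} bw \\ w \end{bmatrix} = \begin{bmatrix} bw \\ \nabla_x v\end{bmatrix} + \begin{bmatrix} 0 \\ d^{-1}G\end{bmatrix} \eqqcolon E + f.
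\]
Since $\Div_x(dw) = 0$, identity \eqref{eq:algebra} with $\tau = 0$ gives $DBH = 0$. Hence $R_\tau H = H$ for all $\tau \in \R^*$.

Next, $E$ lies in the $\L^2$-closure of $D(\Cc)$. Indeed, $\Cc$ is dense in $\dot{\W}^{1,2}$, and $\Div_x(\Cc)$ is dense in $\L^2$ because a function orthogonal to it is constant. For $\psi \in \Cc$ we have
\[
R_\tau D\psi = R_\tau DB(B^{-1}\psi) = \i\tau(1-R_\tau)B^{-1}\psi \longrightarrow 0 \quad \text{in $\L^2$ as $\tau \to 0$}.
\]
As the $R_\tau$ are uniformly bounded on $\L^2$, it follows that $R_\tau E \to 0$.

Altogether, $R_\tau f = H - R_\tau E \to H$ in $\L^2$, and thus almost everywhere along a sequence. By Fatou's lemma and Lemma~\ref{lem:consistency},
\[
\|w\|_p \leq \|H\|_p \leq \sup_{\tau \in \R^*}\|R_\tau f\|_p \lesssim \|G\|_p.
\]
Hence $\|\nabla_x v\|_p \lesssim \|G\|_p$, which shows that $p \leq h_+(L_0)$.
\end{proof}

\section{From the Hodge projector to Meyers' estimate}\label{sec:third}

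We prove a stronger form of \eqref{eq:RH}, with a supremum in $t$ in place of the average.

\begin{proposition}\label{prop:third}
Let $2 \leq p<h_+(L_0)$. There is $C$ such that for all cubes $\cQ = J \times Q \subseteq \R \times \R^n$ and all solutions $U$ in $2\cQ$,
\[
\sup_{t \in J}\bigg(\fint_Q |\nabla_{t,x}U(t,x)|^p\,\d x\bigg)^{\frac1p} \leq C\bigg(\fint_{2\cQ}|\nabla_{t,x}U|^2\,\d(t,x)\bigg)^{\frac12}.
\]
In particular, $h_+(L_0) \leq m_+(\cL)$.
\end{proposition}

Here $U$ is identified with a representative that is smooth in $t$; its existence is part of the proof. We begin by localizing the bound for the Hodge projector.

\begin{lemma}\label{lem:gain}
Let $2 \leq q \leq p < h_+(L_0)$ with $\frac1q - \frac1p < \frac1n$, and let $Q' \Subset Q$ be cubes in $\R^n$. If $u \in \W^{1,q}(Q)$, $F \in \L^p(Q)$ and $f \in \L^q(Q)$ satisfy $\Div_x(d\nabla_x u + F) = f$ in $Q$, then
\[
\|u\|_{\W^{1,p}(Q')} \lesssim \|u\|_{\W^{1,q}(Q)} + \|F\|_{\L^p(Q)} + \|f\|_{\L^q(Q)}.
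\]
The implicit constant depends only on $n,p,q,Q,Q',\|d\|_\infty$ and the $\L^p$-bound of the Hodge projector.
\end{lemma}

\begin{proof}
Call the right-hand side $K$. By the Sobolev embedding, $\|u\|_{\L^p(Q)} \lesssim K$. Fix $\chi \in \Cc(Q)$ with $\chi = 1$ on $Q'$, and put $v \coloneqq \chi u \in \W^{1,2}(\R^n)$ and $F_1 \coloneqq \chi F - u\,d\nabla_x\chi$. Then $d\nabla_x v + F_1 = \chi(d\nabla_x u + F)$, and therefore
\[
\Div_x(d\nabla_x v + F_1) = \chi f + (d\nabla_x u + F)\cdot\nabla_x\chi \eqqcolon f_1 \quad \text{in } \R^n,
\]
with $\|F_1\|_p + \|f_1\|_q \lesssim K$.

Being the divergence of a field with compact support in $Q$, the function $f_1$ has integral zero. Since $\frac1{p'} - \frac1{q'} = \frac1q - \frac1p< \frac1n$, the Sobolev--Poincar\'e inequality gives
\[
\bigg|\int_Q f_1\varphi\,\d x\bigg| \leq \|f_1\|_q\, \Big\|\varphi - \fint_Q\varphi\,\d x\Big\|_{\L^{q'}(Q)} \lesssim K\|\nabla_x\varphi\|_{\L^{p'}(Q)} \qquad (\varphi \in \Cc(\R^n)).
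\]
By the Hahn--Banach theorem there is $F_2 \in \L^p(Q)$ with $\|F_2\|_{\L^p(Q)} \lesssim K$ and $\int_Q f_1\varphi\,\d x = \int_Q F_2\cdot\nabla_x\varphi\,\d x$ for all these $\varphi$. Extending $F_2$ by zero, we get $f_1 = -\Div_x F_2$ in $\R^n$.

Thus $v$ solves \eqref{eq:hodge} with $G \coloneqq F_1 + F_2$, which vanishes outside $Q$ and so belongs to $\L^2\cap\L^p$. We conclude that $\|\nabla_x u\|_{\L^p(Q')} \leq \|\nabla_x v\|_p \lesssim \|G\|_p \lesssim K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
Replacing $A$ by $A(x_0 + r\,\cdot\,)$ changes neither the ellipticity constants nor the bounds of the Hodge projector. So we may take $J = (-1,1)$ and $Q = (-1,1)^n$. We may also assume that $\|\nabla_{t,x}U\|_{\L^2(2\cQ)} = 1$ and that $U$ has mean zero on $2\cQ$. Then $\|U\|_{\L^2(2\cQ)} \lesssim 1$ by Poincar\'e's inequality. The constants below do not depend on $U$ or $t$.

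\textbf{Step 1: Smoothness in $t$.} Recall Caccioppoli's inequality: for $\rho<\sigma$ and any solution $W$ in $\sigma\cQ$,
\[
\|W\|_{\W^{1,2}(\rho\cQ)} \leq C_{\rho,\sigma}\|W\|_{\L^2(\sigma\cQ)}.
\]
Let $\rho<\sigma<2$. As $A$ does not depend on $t$, the difference quotients of $U$ in $t$ with small increment are solutions in $\sigma\cQ$. They converge to $\partial_t U$ in $\L^2(\sigma\cQ)$, hence in $\W^{1,2}(\rho\cQ)$. So $\partial_t U$ is a solution in $2\cQ$, and by induction so is every $\partial_t^k U$. Repeated use of Caccioppoli's inequality gives $\|\partial_t^kU\|_{\W^{1,2}(\frac32\cQ)} \leq C_k$ for all $k \geq 0$.

By the Sobolev embedding in the single variable $t$, the map $t \mapsto U(t,\cdot)$ is therefore smooth on $J$ with values in $\W^{1,2}(\frac32Q)$. Fix $t \in J$ and put $u_k \coloneqq \partial_t^kU(t,\cdot)$. The same embedding gives
\begin{equation}\label{eq:start}
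\|u_k\|_{\W^{1,2}(\frac32Q)} \leq C_{0,k} \qquad (k \geq 0).
\end{equation}
Moreover,
\begin{equation}\label{eq:slice}
\Div_x(d\nabla_x u_k + c\,u_{k+1}) = -b\,\nabla_x u_{k+1} - a\,u_{k+2} \quad \text{in } \tfrac32Q \qquad (k \geq 0).
\end{equation}
To see this, test $\cL\,\partial_t^kU = 0$ with $\eta(t)\varphi(x)$, where $\eta \in \Cc(J)$ and $\varphi \in \Cc(\frac32 Q)$, and integrate by parts in $t$. The weak form of \eqref{eq:slice} with test function $\varphi$ follows for almost every $t$, and by continuity for every $t$.

\textbf{Step 2: Bootstrap on the slice.} For $j = 0,\dots,n$ define
\[
\frac1{p_j} \coloneqq \frac12 - \frac jn\Big(\frac12 - \frac1p\Big), \qquad Q_j \coloneqq \Big(\frac32 - \frac{j}{2n}\Big)Q.
\]
Then $2 = p_0 \leq \dots \leq p_n = p$ and $\frac1{p_j} - \frac1{p_{j+1}} < \frac1n$. We claim that for each $j$,
\begin{equation}\label{eq:induction}
\|u_k\|_{\W^{1,p_j}(Q_j)} \leq C_{j,k} \qquad \text{for all } k \geq 0.
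\end{equation}
For $j=0$ this is \eqref{eq:start}. Suppose that it holds for some $j<n$. Then the right-hand side of \eqref{eq:slice} is controlled in $\L^{p_j}(Q_j)$, and $c\,u_{k+1}$ is controlled in $\L^{p_{j+1}}(Q_j)$ by the Sobolev embedding. Lemma~\ref{lem:gain}, with exponents $p_j \leq p_{j+1}$ and cubes $Q_{j+1} \Subset Q_j$, gives \eqref{eq:induction} for $j+1$.

Since $Q_n = Q$ and $\nabla_{t,x}U(t,\cdot) = [u_1,\nabla_xu_0]^\top$, the case $j=n$ is the asserted estimate. Averaging its $p$-th power over $t \in J$ gives \eqref{eq:RH}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the full interval $I(DB)$}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:first}, \ref{prop:second} and \ref{prop:third} give
\[
m_+(\cL) \leq p_+(DB) \leq h_+(L_0) \leq m_+(\cL). \qedhere
\]
\end{proof}

\begin{remark}
If $n=1$, then \eqref{eq:hodge} says that the $\L^2$-function $dv' + G$ is constant, so $v' = -d^{-1}G$. Hence $h_+(L_0) = \infty$, and we recover the known values $p_+(DB) = \infty$ \cite[Prop.~3.11]{AS} and $m_+(\cL) = \infty$ \cite[App.~B]{AT}.
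\end{remark}

For completeness, we deduce the extended version of the theorem stated in \cite[Thm.~10.2]{ABE}. For $\tau \in \R^*$ let $S_\tau \coloneqq [\i\tau,\nabla_x]^\top$ and $S_\tau^* \coloneqq [-\i\tau,-\Div_x]$. The operator $L_\tau \coloneqq S_\tau^*AS_\tau \colon \W^{1,2} \to \W^{-1,2}$ is invertible by the Lax--Milgram lemma. Locally, $L_\tau u = 0$ means that $U = \e^{\i\tau t}u(x)$ is a solution, and then $|\nabla_{t,x}U| = |S_\tau u|$. We write $\cL^*$, $L_\tau^*$ and $\widetilde{B}$ for the objects built from $A^*$ in place of $A$.

\begin{definition}
Let $m_+((L_\tau)_\tau)$ be defined like $m_+(\cL)$, but with \eqref{eq:RH} required only for solutions $\e^{\i\tau t}u(x)$, uniformly in $\tau \in \R^*$. Let $\cP((L_\tau)_\tau)$ and $\cP(\cL)$ be the sets of $p \in (1,\infty)$ for which $(S_\tau L_\tau^{-1}S_\tau^*)_{\tau\in\R^*}$ and $\nabla_{t,x}\cL^{-1}\Div_{t,x}$, respectively, are $\L^p$-bounded. Let $q_+(\cL)$ be the supremum of all $p \geq 2$ for which $(s\nabla_{t,x}(1+s^2\cL)^{-1})_{s>0}$ is $\L^p$-bounded.
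\end{definition}

As in \cite{ABE}, two further published results enter at this point. First, $(DB)_p$ is not bisectorial for $p = p_+(DB)$ if this number is finite \cite[Thm.~3.6]{AS}. Second, $\cP(\cL) = (q_+(\cL^*)', q_+(\cL))$ \cite[Thm.~13.12]{AE}. Neither was used for Theorem~\ref{thm:main}.

\begin{theorem}
For every $n \geq 1$, the interval $I(DB)$ depends only on $d$, and
\begin{align*}
I(DB) &= \big(m_+(\cL^*)', m_+(\cL)\big) = \big(m_+((L_\tau^*)_\tau)', m_+((L_\tau)_\tau)\big) \\
&= \cP((L_\tau)_\tau) = \cP(\cL) = \big(q_+(\cL^*)', q_+(\cL)\big).
\end{align*}
\end{theorem}

\begin{proof}
\textbf{The lower endpoint.} The adjoint of $(DB)_p$ is $B^*D$ in $\L^{p'}$, which is similar to $(DB^*)_{p'}$. From
\[
B = \begin{bmatrix} a^{-1} & -a^{-1}b \\ ca^{-1} & d - ca^{-1}b\end{bmatrix} \qquad\text{and}\qquad N \coloneqq \begin{bmatrix} -1 & 0 \\ 0 & 1\end{bmatrix}
\]
we get $B^* = N\widetilde{B}N$ and $DB^* = -N(D\widetilde{B})N$. So $p \in I(DB)$ if and only if $p' \in I(D\widetilde{B})$. Theorem~\ref{thm:main} for $A$ and $A^*$ now gives the first equality and shows that both endpoints depend only on $d$.

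\textbf{Separated solutions.} Clearly $m_+(\cL) \leq m_+((L_\tau)_\tau)$. The proof of Proposition~\ref{prop:first} uses separated solutions only, so $m_+((L_\tau)_\tau) \leq p_+(DB) = m_+(\cL)$. The same holds for $A^*$.

\textbf{The set $\cP((L_\tau)_\tau)$.} For $f \in \L^2$ put $g \coloneqq [f_\perp - bf_\parallel, -df_\parallel]^\top$ and
\[
V \coloneqq S_\tau L_\tau^{-1}S_\tau^*g + [0,f_\parallel]^\top.
\]
Then $S_\tau^*AV = -\i\tau f_\perp$ and $\i\tau V_\parallel - \nabla_xV_\perp = \i\tau f_\parallel$. By \eqref{eq:algebra} we obtain $R_\tau f = \overline{A}V$, a formula from \cite{AS}. The map $f \mapsto g$ is multiplication by a matrix that is invertible in $\L^\infty$. Hence $\cP((L_\tau)_\tau)$ is the set of $p$ for which $(R_\tau)_{\tau\in\R^*}$ is $\L^p$-bounded, and this is an interval by the Riesz--Thorin theorem. By Lemma~\ref{lem:consistency} and the first quoted result, it contains $[2,p_+(DB))$ but not $p_+(DB)$. So it agrees with $I(DB)$ on $[2,\infty)$. Applying this to $A^*$ and taking adjoints gives agreement on $(1,2]$.

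\textbf{The set $\cP(\cL)$.} By the second quoted result for $\cL$ and $\cL^*$, it suffices to show that $\sup\cP(\cL) = m_+(\cL)$. Theorem~\ref{thm:shen}, applied to $\nabla_{t,x}\cL^{-1}\Div_{t,x}$ in $\R^{1+n}$, gives $m_+(\cL) \leq \sup\cP(\cL)$. Conversely, $\cL$ is the tangential part of $-\partial_s^2 + \cL$ in $\R^{2+n}$, and solutions for $\cL$ are $s$-independent solutions for that operator. Theorem~\ref{thm:main} in one dimension higher yields $\sup\cP(\cL) = m_+(-\partial_s^2+\cL) \leq m_+(\cL)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon}
\textsc{S.~Agmon}. \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}. Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{AAAHK}
\textsc{M.~A.~Alfonseca}, \textsc{P.~Auscher}, \textsc{A.~Axelsson}, \textsc{S.~Hofmann} and \textsc{S.~Kim}. \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}. Adv. Math. \textbf{226} (2011), no.~5, 4533--4606.

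\bibitem{AAM}
\textsc{P.~Auscher}, \textsc{A.~Axelsson} and \textsc{A.~McIntosh}. \emph{Solvability of elliptic systems with square integrable boundary data}. Ark. Mat. \textbf{48} (2010), no.~2, 253--287.

\bibitem{ABE}
\textsc{P.~Auscher}, \textsc{T.~B\"ohnlein} and \textsc{M.~Egert}. \emph{Meyers exponent rules the first-order approach to second-order elliptic boundary value problems}. Preprint (2025), arXiv:2504.00650.

\bibitem{AE}
\textsc{P.~Auscher} and \textsc{M.~Egert}. Boundary value problems and Hardy spaces for elliptic systems with block structure. Progress in Mathematics, vol.~346, Birkh\"auser, Cham, 2023.

\bibitem{AS}
\textsc{P.~Auscher} and \textsc{S.~Stahlhut}. \emph{Functional calculus for first order systems of Dirac type and boundary value problems}. M\'em. Soc. Math. Fr. (N.S.) \textbf{144} (2016).

\bibitem{AT}
\textsc{P.~Auscher} and \textsc{P.~Tchamitchian}. Square root problem for divergence operators and related topics. Ast\'erisque, vol.~249, Soci\'et\'e Math\'ematique de France, Paris, 1998.

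\bibitem{AKM}
\textsc{A.~Axelsson}, \textsc{S.~Keith} and \textsc{A.~McIntosh}. \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}. Invent. Math. \textbf{163} (2006), no.~3, 455--497.

\bibitem{FMP}
\textsc{D.~Frey}, \textsc{A.~McIntosh} and \textsc{P.~Portal}. \emph{Conical square function estimates and functional calculi for perturbed Hodge--Dirac operators in $L^p$}. J. Anal. Math. \textbf{134} (2018), no.~2, 399--453.

\bibitem{Meyers}
\textsc{N.~Meyers}. \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}. Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), no.~3, 189--206.

\bibitem{Shen}
\textsc{Z.~Shen}. \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}. Ann. Inst. Fourier \textbf{55} (2005), no.~1, 173--197.

\bibitem{Tolksdorf}
\textsc{P.~Tolksdorf}. \emph{$\mathcal{R}$-sectoriality of higher-order elliptic systems on general bounded domains}. J. Evol. Equ. \textbf{18} (2018), no.~2, 323--349.

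\end{thebibliography}
\end{document}
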